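\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Exam}[thm]{Example}
\newenvironment{ex}{\begin{Exam}\rm}{\end{Exam}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{Proof}[1]{\noindent{\bf Proof #1.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathbb O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fr}{\mathfrak}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Spin}{{\rm Spin}}
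\newcommand{\Gt}{{\rm G}_2}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf Weak Phan Systems of Arbitrary Two-Spherical Type,\\[2mm]
Kac-Moody Groups and the Octonions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We classify the weak Phan systems over $\C$ for all finite connected two-spherical Dynkin diagrams and determine their universal enveloping groups, as abstract and as topological groups. The Topological Phan-type Theorem of Gl\"ockner, Gramlich and Hartnick concerns trees. In general there are two possibilities. Either the system has a common torus, and its universal group is a unitary form of a Kac-Moody group twisted by a class in $H^1(\Delta,\{\pm1\})$. Or it is contained in one of four explicit configurations, and its universal group is the compact group $\Gt$, $\Spin_6$, $\Spin_7$ or $\Spin_8$.

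\begin{center}{\Large\bf Introduction}\end{center}

A simply connected compact Lie group can be recovered from its fundamental subgroups of ranks one and two \cite{Bor}, and so can the unitary form $K(A)$ of a complex Kac-Moody group \cite{KP}. A Phan-type theorem addresses the converse problem. One is given a group generated by copies of $\SU_2$ or $\SO_3$, any two of which commute or lie in a compact group of rank two like the subgroups attached to the simple roots. Such a family is called a \emph{weak Phan system}. No ambient torus or building is given, and the task is to identify the group.

Gramlich \cite{Gra} solved this problem for spherical diagrams. Gl\"ockner, Gramlich and Hartnick \cite[Theorem~6.13]{GGH} treated two-spherical trees, in the setting of Hausdorff groups and $k_\omega$-groups, and observed that uniqueness cannot be expected if the diagram has cycles. Here we remove the hypothesis that the diagram be a tree, and put nothing in its place (Theorem~\ref{main}).

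\head{Earlier work.}
The closest results that we know concern finite fields. Blok, Hoffman and Shpectorov \cite{BHS}, extending \cite{BH1}, classified Curtis-Tits and Phan amalgams with \emph{three-spherical} diagram in terms of the fundamental group of the diagram. Blok and Hoffman \cite{BH2} constructed non-trivial enveloping groups for them. Three-spherical diagrams have no triangles, and this is essential: the classification of Phan amalgams rests on the observation, going back to Bennett and Shpectorov \cite{BS}, that commuting neighbours of a rank one group single out the same torus in it. For adjacent neighbours this can fail.

\head{Systems with a common torus.}
We call a system \emph{toral} if in each member all neighbours single out the same torus. As \cite{BHS} suggests, the amalgams of toral systems with diagram $\Delta$ correspond to classes $\ve\in H^1(\Delta,\{\pm1\})$. In Section~\ref{sectoral} we show that every class occurs, and we identify the universal group, with its topology, as the unitary part $K(A,\ve)$ of a quasi-split real Kac-Moody group. The generalized Cartan matrix need not be symmetrizable. Two known ideas are used here. The passage to a double cover of the diagram is due to Slodowy \cite{Slo} and Berman \cite{Ber} for Lie algebras, and appears in \cite{BH2} for groups. The normal form argument follows Kac and Peterson \cite{KP}.

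\head{Exceptional systems.}
Our main contribution is the classification of the systems which are not toral. The smallest example has the affine diagram $\wt A_2$. It consists of the stabilizers of the three pairs in a basic triple of octonions, and we prove that its universal group is the compact group $\Gt$ (Theorem~\ref{G2}). Such triangles turn out to be very rigid. A single one forces the whole group to be compact, of dimension at most $28$, and the system to have at most $28$ members (Sections~\ref{secskew}--\ref{secclass}). We use the commuting central involutions of the members, an idea familiar from Aschbacher's work on classical involutions \cite{Asch}. The subgroups in our models are classical (see, e.g., \cite{Bae}, \cite{RS}); we have not found the presentations or the classification in the literature.

\head{Quotients and central quotients.}
It follows that the groups with a weak Phan system are precisely the non-trivial quotients of the groups in our list. The conclusion of \cite[Theorem~6.13]{GGH} speaks of \emph{central} quotients. This is correct in the spherical case, but Example~\ref{notcentral} shows that the word has to be dropped in general, already for trees. We do not determine the normal subgroups of the infinite-dimensional groups $K(A,\ve)$.

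\section{Notation and terminology}\label{secprel}

{\bf Compact groups.}
We use two classical facts freely (see \cite{HM}). Abstract homomorphisms from a compact connected semisimple Lie group to a compact Lie group are continuous. Proper normal subgroups of a compact connected simple Lie group are central. By the first fact, a subgroup of an abstract group which is isomorphic to a compact connected semisimple Lie group has a well-defined Lie structure, and inclusions between such subgroups are smooth. Lie algebras are denoted by gothic letters.

A \emph{rank one group} is a subgroup $K$ isomorphic to $\SU_2$ or $\SO_3$. We regard $\fr k$ as an oriented Euclidean space in such a way that ${\rm Ad}\exp(th)=\rho(h,2t)$ for unit vectors $h$, where $\rho(h,t)$ is the rotation about $h$ through the angle $t$. Thus coroots are unit vectors, ${\rm Aut}(K)=\SO(\fr k)$, and $z_K:=\exp(\pi h)$ generates the centre. Any two distinct circle subgroups generate $K$.

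\head{Standard pairs.}
Rank one groups $K,L$ are \emph{adjacent}, written $K\sim L$, if they form a standard pair in a compact connected simple Lie group $\gen{K,L}$ of rank two. This means that they are the \emph{root groups} (the rank one subgroups) of two simple roots. Let $h_{KL}\in\fr k$ and $h_{LK}\in\fr l$ be the simple coroots, and let $a_{KL}\in\{-1,-2,-3\}$ be the value of the root of $L$ on the coroot of $K$. At least one of $a_{KL},a_{LK}$ equals $-1$. We call $\ell_{KL}:=\R h_{KL}$ an \emph{axis} of $K$. The circle $T_{KL}:=\exp\ell_{KL}$ normalizes $L$, and
\begin{equation}\label{rot}
\exp(th_{KL})\ \mbox{ acts on $\fr l$ as }\ \rho(h_{LK},a_{KL}t).
\end{equation}
No other circle of $K$ normalizes $L$. Hence $\ell_{KL}$, $a_{KL}$ and $\pm(h_{KL},h_{LK})$ depend only on $(K,L)$, and they are respected by conjugation.

If $a_{LK}=-1$, we put $K*L:=wLw^{-1}$, where $w=\exp(\frac\pi2h)$ for a unit vector $h\in\fr k$ perpendicular to $\ell_{KL}$. This is the root group with coroot $h_{LK}+h_{KL}$, whatever the choice of $h$. If $a_{KL}=-1$, then $K*L=L*K$ is the third root group in type $A_2$. If $a_{KL}=-2$, then $K*L$ commutes with $L$. If $a_{KL}=-3$, then $L$ and $K*L$ form a pair of type $A_2$, with $\ell_{L,K*L}=\ell_{LK}$.

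\head{Systems and their amalgams.}
A \emph{system} in a group $G$ is a set $\cK$ of at least two rank one groups, any two of which commute or are adjacent, such that the adjacency graph $\Delta$ is connected. We write $\cK=\{K_i\colon i\in I\}$, $K_{ij}=\gen{K_i,K_j}$, $h_{ij}=h_{K_iK_j}$, and so on. The \emph{type} of $\cK$ is the two-spherical generalized Cartan matrix $A=(a_{ij})$, where $a_{ii}=2$ and $a_{ij}=0$ for commuting members. A finite system which generates $G$ is a \emph{weak Phan system over $\C$}. It is \emph{topological} if $G$ is a Hausdorff group which induces the Lie topology on each $K_{ij}$. This is \cite[Definition~6.10]{GGH} for connected diagrams. (In a disconnected diagram, different components generate commuting subgroups.)

The \emph{amalgam} of $\cK$ consists of the simply connected covers of the groups $K_i$ and $K_{ij}$ and the natural maps between them. Its colimit $U(\cK)$ in the category of groups is the \emph{universal group} of $\cK$. Isomorphisms of amalgams preserve the indices.

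\begin{la}\label{iso}
{\rm (a)} Two systems $\{K_i\}$ and $\{K_i'\}$ of the same type have isomorphic amalgams if and only if there are isomorphisms $\fr k_i\to\fr k_i'$ which carry $\pm(h_{ij},h_{ji})$ to $\pm(h_{ij}',h_{ji}')$ for every edge $\{i,j\}$.

{\rm (b)} Under any non-trivial homomorphism $U(\cK)\to G'$, the images of the rank one groups form a system with the same amalgam as $\cK$.
\end{la}
\begin{proof}
(a) The condition is clearly necessary. If it holds, the Isomorphism Theorem for root systems gives an isomorphism $\fr k_{ij}\to\fr k_{ij}'$ which agrees with the given maps up to rotations about the two axes. The maximal torus induces every pair of such rotations, so they can be removed.

(b) If a non-central element of a rank two group is mapped to $1$, then so is a whole rank one group. The same then holds for its neighbours, and hence for all rank one groups.
\end{proof}

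A system is \emph{toral} if each member has only one axis, and \emph{exceptional} otherwise. In the toral case choose a unit vector $h_i$ on the axis of $K_i$. Then $(h_{ij},h_{ji})=\pm(h_i,\ve_{ij}h_j)$ with signs $\ve_{ij}=\ve_{ji}$. Other choices change $\ve$ by a coboundary, so we obtain a \emph{class} $\ve\in H^1(\Delta,\{\pm1\})$. By Lemma~\ref{iso}\,(a), toral systems of the same type have isomorphic amalgams if and only if they have the same class.

\section{The examples and the main theorem}\label{secmain}

{\bf Twisted unitary forms.}
For a generalized Cartan matrix $C$ of finite size, let $G(C)$ be the complex Kac-Moody group with the Kac-Peterson topology, $K(C)$ its unitary form, and $\varphi_j\colon\SL_2(\C)\to G(C)$ the fundamental embeddings (see \cite{KP}, \cite[\S6]{GGH}). Let $A=(a_{ij})_{i,j\in I}$ be two-spherical, with connected diagram. Let $\ve_{ij}=\ve_{ji}$ be signs with $\ve_{ii}=1$. Define a two-spherical matrix $\wt A$, indexed by $I\times\{\pm1\}$, by
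\[
\wt a_{(i,s),(j,t)}=a_{ij}\ \mbox{ if }st=\ve_{ij},\qquad \wt a_{(i,s),(j,t)}=0\ \mbox{ otherwise.}
\]
The antilinear automorphism of the Kac-Moody algebra which interchanges the Chevalley generators of $(i,1)$ and $(i,-1)$ induces a continuous involution $\sigma$ of $G(\wt A)$. It satisfies $\sigma(\varphi_{(i,s)}(g))=\varphi_{(i,-s)}(\overline g)$ and preserves $K(\wt A)$. We put
\[
K(A,\ve):=K(\wt A)^\sigma,\qquad
\psi_i(g):=\varphi_{(i,1)}(g)\,\varphi_{(i,-1)}(\overline g)\quad(g\in\SU_2),
\]
and give $K(A,\ve)$ the induced topology. If all signs are $1$, then $\wt A=A\oplus A$ and $K(A,\ve)\cong K(A)$.

\head{The octonions.}
For the following facts see \cite{Bae} and \cite{Har}. Let $\Oc$ be the octonions and $V$ their imaginary part. A \emph{basic triple} is an orthonormal triple $(u,v,w)$ in $V$ on which the alternating form $\gen{uv,w}$ vanishes. The compact group $\Gt={\rm Aut}(\Oc)$ has trivial centre and acts simply transitively on basic triples. The stabilizer of a unit vector $u\in V$ is $\SU_3$, acting on $V\cap u^\perp$ with the complex structure $v\mapsto uv$.

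Fix a basic triple $(e_1,e_2,e_3)$. Let $z_i\in\Gt$ negate $e_i$ and fix the other two vectors. The group $E=\gen{z_1,z_2,z_3}$ is elementary abelian of order $8$. It acts on $\Oc$ with eight distinct characters and is its own centralizer in $\Gt$. Its normalizer induces all of ${\rm Aut}(E)$.

For $1\ne z\in E$, the eigenspaces $\Oc_z^\pm$ have dimension four, and the centralizer of $z$ in $\Gt$ is $F_zS_z\cong\SO_4$. Here $F_z$ is a long root group, namely the pointwise stabilizer of the quaternion algebra $\Oc_z^+$, and $S_z$ is a short root group. Both have centre $\gen z$. Write
\[
\so(\Oc_z^-)=\fr f_z\oplus\fr f_z',\qquad \fr r_z=\so(V\cap\Oc_z^+).
\]
Then $\fr s_z$ is a diagonal subalgebra of $\fr f_z'\oplus\fr r_z$. Let $F_z'$ and $R_z$ be the corresponding subgroups of $\Spin_7=\Spin(V)$. With $z$ running through $E\setminus\{1\}$, put $\cF=\{F_z\}$ and $\cB=\{F_z,F_z'\}$. We define four sets of rank one groups.
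\begin{itemize}
\item $\cS(\Gt)$ consists of the $7$ members of $\cF$ and one group $S_z$.
\item $\cS(\Spin_7)$ consists of the $14$ members of $\cB$ and one group $R_z$.
\item $\cS(\Spin_8)$ consists of the $28$ groups whose Lie algebras are the simple ideals of the seven algebras $\so(\Oc_z^+)\oplus\so(\Oc_z^-)$.
\item $\cS(\Spin_6)$ consists of $8$ groups. For an orthonormal basis $u_1,u_2,u_3,v_1,v_2,v_3$ of $\R^6$, their Lie algebras are $\so(u_1,u_2,u_3)$, $\so(v_1,v_2,v_3)$, and the simple ideals $\fr l_{ij},\fr l_{ij}'$ of $\so(u_i,v_i,u_j,v_j)$ for $i<j$.
\end{itemize}

These sets are systems. In the first three cases, groups belonging to the same $z$ commute. For $y\ne z$, the centralizer of $\gen{y,z}$ in the Lie algebra is a Cartan subalgebra, and the groups belonging to $y$ and $z$ are root groups for it. In $\so(\Oc)$ their roots are $\epsilon_1\pm\epsilon_3,\epsilon_2\pm\epsilon_4$ and $\epsilon_1\pm\epsilon_2,\epsilon_3\pm\epsilon_4$, respectively. In $\so(V)$, the groups $F_y,F_y'$ have roots $\epsilon_1\pm\epsilon_3$, the groups $F_z,F_z'$ have roots $\epsilon_1\pm\epsilon_2$, and $R_z$ has root $\epsilon_3$. In $\Gt$, the long root groups are $F_y$, $F_z$ and $F_y*F_z=F_{yz}$, and the root of $S_z$ is orthogonal to that of $F_z$; in particular $\gen{S_z,F_y}=\Gt$.

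The axis of $F_z$ towards $F_y$ is the line centralized by $y$. Hence the three subgroups of order four of $E$ which contain $z$ yield three different axes of $F_z$. The same holds for $S_z$. Thus the first three systems are exceptional.

In $\Spin_6$, the $L_{ij}$ and $L_{ij}'$ are the six root groups of the torus with Lie algebra $\sum\R\,u_i\wedge v_i$. Inside a copy of $\so_5$ one sees that $\so(u_1,u_2,u_3)$ forms a pair of type $B_2$ with $\fr l_{ij}$ and with $\fr l_{ij}'$, with axis $\R\,u_i\wedge u_j$. The same applies to $\so(v_1,v_2,v_3)$. So this system is exceptional too.

We can now state the main result.

\begin{thm}[Phan-type Theorem for all two-spherical diagrams]\label{main}
Let $A$ be a generalized Cartan matrix of finite size at least two, with connected two-spherical diagram $\Delta$. Let $\cK$ be a weak Phan system of type $A$ over $\C$ in a group $G$, and let $U=U(\cK)$.
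\begin{itemize}
\item[\rm(a)] If $\cK$ is toral of class $\ve$, then $U\cong K(A,\ve)$, and $\cK$ is the image of the system $\{\psi_i(\SU_2)\}$. Every class $\ve\in H^1(\Delta,\{\pm1\})$ occurs.
\item[\rm(b)] If $\cK$ is exceptional, then $U$ is one of the compact groups $\Gt$, $\Spin_6$, $\Spin_7$, $\Spin_8$. The group $G$ is a central quotient of $U$, and $\cK$ is the image of a subset of $\cS(U)$. In particular, $\Delta$ is a complete multipartite graph with three to seven parts, each having at most four vertices.
\item[\rm(c)] In both cases $U$ is a $k_\omega$-group, and it is the colimit of the amalgam of $\cK$ in the categories of topological groups, Hausdorff groups and $k_\omega$-groups. If $\cK$ is topological, then $U\to G$ is continuous, so the topology of $G$ can be refined to a $k_\omega$-group topology which makes $G$ a quotient of $U$. If $\cK$ is exceptional or $\Delta$ is spherical, no refinement is needed.
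\end{itemize}
\end{thm}

Conversely, by Lemma~\ref{iso}\,(b) every non-trivial quotient of $U$ has a weak Phan system with the same amalgam as $\cK$. This system is topological in every non-trivial Hausdorff continuous homomorphic image of $U$.

\begin{cor}
If $\Delta$ has no triangle, or has more than $28$ vertices, then the weak Phan systems of type $A$ give rise to exactly $2^b$ amalgams, where $b$ is the first Betti number of $\Delta$. In type $\wt A_2$ there are exactly three amalgams, with universal groups $K(\wt A_2)$, its twisted form, and $\Gt$.
\end{cor}

This follows from Theorem~\ref{main}, together with Corollary~\ref{triangles} for the last assertion.

\begin{ex}\label{notcentral}
Take the four members $M_1,\dots,M_4$ of $\cS(\Spin_8)$ belonging to some $z$, and one further member $L$. They form a topological weak Phan system in $\Spin_8$ whose diagram is the tree $\wt D_4$. The list of roots above shows that $L':=M_4*(M_3*(M_2*(M_1*L)))$ equals $L$. In $K(\wt D_4)$, the corresponding groups belong to different reflections of the Weyl group and are distinct. Since they are perfect, they remain distinct modulo the centre. So the kernel of $K(\wt D_4)\to\Spin_8$ is not central.

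Nor is $\Spin_8$ a central quotient of $K(\wt D_4)$ in any other way. Otherwise, as $K(\wt D_4)$ is perfect, all of its proper normal subgroups would be central.
\end{ex}

\section{Toral systems and twisted unitary forms}\label{sectoral}

We use the following standard facts on $G(C)$, for which see \cite{KP}, \cite{Rem} and \cite[\S6]{GGH}. There is a Tits system with Borel subgroup $B$ and Weyl group $W(C)=\gen{s_j}$, and $B\cup Bs_jB=\varphi_j(\SU_2)B$. For $g\in\SU_2$, the element $\varphi_j(g)$ lies in $B$ if and only if $g$ is diagonal. The group $K(C)\cap B$ is the direct product of the resulting circles. The groups $\varphi_j(\SU_2)$ generate $K(C)$, and in the two-spherical case any two of them form a standard pair or commute, as prescribed by $C$.

Finally, $G(C)$ is a $k_\omega$-group, and a subset is closed if it meets each finite product $\varphi_{j_1}(\SL_2(\C))\cdots\varphi_{j_n}(\SL_2(\C))$ in a relatively closed set \cite[Theorem~6.3 and its proof]{GGH}. We write $|w|$ for the length of $w$.

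\begin{thm}\label{toral}
The groups $K_i=\psi_i(\SU_2)$ form a toral topological weak Phan system of type $A$ and class $\ve$ in the $k_\omega$-group $K(A,\ve)$. This group is the colimit of their amalgam, both as an abstract group and as a topological group.
\end{thm}
\begin{proof}
As a closed subgroup of $G(\wt A)$, the group $K(A,\ve)$ is $k_\omega$. If $a_{ij}=0$, then $K_i$ and $K_j$ commute. Let $\{i,j\}$ be an edge. The rank two subgroup of $K(\wt A)$ belonging to $(i,1)$ and $(j,\ve_{ij})$ commutes with its image under $\sigma$, so $x\mapsto x\sigma(x)$ is a homomorphism on it. This sends $\varphi_{(i,1)}(g)$ to $\psi_i(g)$. It sends $\varphi_{(j,\ve_{ij})}(g)$ to $\psi_j(g)$ if $\ve_{ij}=1$, and to $\psi_j(\overline g)$ otherwise. Complex conjugation inverts the diagonal circle. Hence $\{K_i\}$ is a toral system of type $A$ and class $\ve$.

Let $U$ be its universal group and $\pi\colon U\to K(A,\ve)$ the natural map. We also write $K_i$ for the copies of these groups in $U$. Their diagonal circles commute and generate a subgroup $T\le U$ which normalizes every $K_i$. By the description of $K(\wt A)\cap B$, the map $\pi$ takes $T$ isomorphically onto $K(A,\ve)\cap B$. For a word ${\bf i}=(i_1,\dots,i_k)$ put $X_{\bf i}=K_{i_1}\cdots K_{i_k}T$. These sets cover $U$.

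\emph{Injectivity.} Let $r_i=s_{(i,1)}s_{(i,-1)}$. The map $\alpha_{(i,s)}\mapsto\alpha_i$ of root lattices intertwines $r_i$ with $s_i$ and preserves the signs of roots. So if ${\bf i}$ is reduced in $W(A)$, then $r_{i_1}\cdots r_{i_{p-1}}\alpha_{(i_p,\pm1)}$ is positive for all $p$, and $|r_{i_1}\cdots r_{i_k}|=2k$.

By the Bruhat decomposition in rank two, $K_{ij}T=K_iK_jK_i\cdots T$, where the number of alternating factors is the order of $s_is_j$. Hence $X_{\bf i}$ is unchanged by braid moves. It is also unchanged when two equal consecutive letters are merged.

Given $u\in U$, write $u=x_1\cdots x_kt\in X_{\bf i}$ with $k$ minimal. By Tits' solution of the word problem, ${\bf i}$ is reduced. No $x_p$ is diagonal, since a diagonal factor could be absorbed into $t$. Thus $\pi(u)\in Br_{i_1}\cdots r_{i_k}B$. If $\pi(u)=1$, then $k=0$, so $u\in T$ and $u=1$.

\emph{Surjectivity.} We claim that each $x\in K(A,\ve)\cap BwB$ lies in some $\pi(X_{\bf i})$, where ${\bf i}$ has length $|w|/2$. This is clear for $w=1$. Otherwise $\sigma(w)=w$ shows that, for some $i$, both $s_{(i,1)}$ and $s_{(i,-1)}$ shorten $w$ from the left.

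In the building $G(\wt A)/B$, project the chamber $xB$ to the residue of $B$ of type $\{(i,1),(i,-1)\}$. The projection is fixed by $\sigma$ and has Weyl distance $r_iw$ to $xB$. The residue is a product of two projective lines which $\sigma$ interchanges, and its fixed chambers are the $\psi_i(g)B$. So $\psi_i(g)^{-1}x\in Br_iwB$ for some $g\in\SU_2$. As $|r_iw|=|w|-2$, the claim follows by induction.

\emph{Topology.} A product of $n$ groups $\varphi_j(\SL_2(\C))$ meets only Bruhat cells with $|w|\le n$. By the claim, its intersection with $K(A,\ve)$ lies in a finite union of the compact sets $\pi(X_{\bf i})$. Therefore a subset of $K(A,\ve)$ is closed as soon as it meets every $\pi(X_{\bf i})$ in a closed set.

Each $\pi(X_{\bf i})$ is a topological quotient of a finite product of groups $K_i$ and circles in them. Hence a homomorphism to a topological group is continuous if it is continuous on every $K_i$.
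\end{proof}

For spherical $A$ the class is trivial and $K(A)$ is the simply connected compact group. So a system of spherical type generates a central quotient of that group, as in \cite{Gra}. We shall need this in types $A_3$ and $D_4$.

\section{Skew triangles}\label{secskew}

\begin{la}\label{corner}
Let $\{K_1,K_2,K_3\}$ be a system with $K_1\sim K_2$, $K_1\sim K_3$ and $\ell_{12}\ne\ell_{13}$. Then $K_2\sim K_3$. Moreover, $\ell_{ij}\perp\ell_{ik}$ and $a_{ij}=a_{ik}$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{la}
We call such a system a \emph{skew triangle}.

\medskip
\begin{proof}
By (\ref{rot}), the circles $T_{21}$ and $T_{31}$ induce on $\fr k_1$ the rotation groups about two different axes. They do not commute, so $K_2\sim K_3$. If $\ell_{21}=\ell_{23}$, then $T_{21}$ normalizes $K_1$ and $K_3$ and hence preserves $\ell_{13}$, which is absurd. So $\ell_{21}\ne\ell_{23}$, and likewise $\ell_{31}\ne\ell_{32}$.

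The central element $z_{K_j}$ normalizes $K_i$ and $K_k$, so it multiplies $(h_{ik},h_{ki})$ by a sign. Suppose that $a_{ji}$ is odd. Then $z_{K_j}$ acts on $\fr k_i$ as the half-turn about $\ell_{ij}$. Hence $\ell_{ij}\perp\ell_{ik}$ and the sign is $-1$. Consequently $z_{K_j}$ acts non-trivially on $\fr k_k$, so $a_{jk}$ is odd and $\ell_{kj}\perp\ell_{ki}$.

Every edge carries an entry $-1$, so this argument applies to at least two of the three indices $j$. It follows that all three angles are right angles, and that $a_{ji}\equiv a_{jk}$ modulo $2$ for every $j$.

It remains to show that $a_{jk}=-1$ implies $a_{ji}=-1$. Put $X=h_{ji}$ and $Y=h_{ki}$. As $Y\perp\ell_{kj}$, the vector $Y$ lies in the sum of the two root spaces of $K_k$ in $\fr k_{jk}\otimes\C$. These generate two-dimensional $\fr k_j$-modules, so $[X,[X,Y]]=-Y$.

The group $\gen{T_{ji},T_{ki}}$ acts on $\fr k_i$. The graph of this action is generated by two one-parameter subgroups of $K_{jk}\times\SO(\fr k_i)$. It is therefore an analytic subgroup, and it projects injectively to $K_{jk}$. Hence the infinitesimal rotations $X',Y'$ induced by $X,Y$ satisfy $[X',[X',Y']]=-Y'$. Their axes are perpendicular, so the left hand side equals $-a_{ji}^2Y'$.
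\end{proof}

\begin{la}\label{parts}
Let $\cK$ be an exceptional system, finite or not.
\begin{itemize}
\item[\rm(a)] Every edge lies in a skew triangle. For $K\in\cK$, the number $m_K:=-a_{KL}$ is the same for all neighbours $L$.
\item[\rm(b)] Given a skew triangle in $\cK$, every other member forms a skew triangle with two of its members.
\item[\rm(c)] Being equal or commuting is an equivalence relation on $\cK$; we call the classes \emph{parts}. The axis $\ell_{KL}$ depends only on $K$ and the part of $L$. Whether three members form a skew triangle depends only on their parts.
\end{itemize}
\end{la}
\begin{proof}
(a) Let $K$ have at least two axes, and let $L\sim K$. Choose $M\sim K$ with $\ell_{KM}\ne\ell_{KL}$. Then $K,L,M$ is a skew triangle, so $L$ has at least two axes. By connectedness this applies to all members. Neighbours of $K$ with different axes give the same number $a_{KL}$, and two neighbours with the same axis can be compared with a third.

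(b) If $K$ is adjacent to a member $K_1$ of the triangle, then $\ell_{K_1K}$ differs from $\ell_{12}$ or from $\ell_{13}$, and the assertion holds for $K$. Applying this to the new triangle shows that every neighbour of $K$ is adjacent to a member of the original one. Now use connectedness.

(c) By (a) and (b), no member commutes with both ends of an edge. This gives transitivity. The other assertions follow from Lemma~\ref{corner}.
\end{proof}

We call $K$ \emph{long} if $m_K=1$ and \emph{short} otherwise. Short members are not adjacent, so they all lie in one part. A skew triangle is \emph{long} if all of its members are.

\begin{la}\label{reflect}
Let $\{K,L,M\}$ be a system with $K\sim L$ and $a_{LK}=-1$.
\begin{itemize}
\item[\rm(a)] If $M$ commutes with $K$, or if the system is a skew triangle, then the pair $(K*L,M)$ is conjugate to $(L,M)$.
\item[\rm(b)] If the system is a skew triangle and $K$ is short, then $\{L,K*L,M\}$ is a system which generates $\gen{K,L,M}$. It has type $A_3$ if $m_K=2$, and it is a long skew triangle if $m_K=3$.
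\end{itemize}
\end{la}
\begin{proof}
(a) The element $w$ defining $K*L$ can be chosen to normalize $M$. In the second case, take it in $T_{KM}$.

(b) The type follows from (a) and the description of $K*L$ in Section~\ref{secprel}. Let $Y=\gen{L,K*L,M}$. The coroots of $L$ and $K*L$ differ by $h_{KL}$, so $T_{KL}\le Y$. Since $K*M$ is conjugate to $M$ under $T_{KL}$, it lies in $Y$. Hence also $T_{KM}\le Y$, and these two circles generate $K$.
\end{proof}

The next lemma will be used to prove that two rank one groups coincide. Suppose that a rank one group $M$ normalizes a rank one group $K$ without centralizing it. Then there is a unique isomorphism $\theta$ of the simply connected covers such that $x$ and $\theta(x)$ induce the same automorphism of $K$.

\begin{la}\label{rigid}
In this situation, let $\cN\ne\emptyset$ be a set of rank one groups $L$ which are adjacent to both $M$ and $K$ and satisfy $\ell_{LM}=\ell_{LK}$. Choose the signs so that $h_{LM}=h_{LK}$.
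\begin{itemize}
\item[\rm(a)] We have $\theta(h_{ML})=h_{KL}$ for $L\in\cN$.
\item[\rm(b)] Assume that $a_{ML}=a_{KL}$ for all $L\in\cN$, and that $\ell_{ML}$ is independent of $L$. If $M$ lies in the group generated by $\cN$ and the centralizer of $\gen{M,K}$, then $M=K$.
\end{itemize}
\end{la}
\begin{proof}
The map $\theta$ intertwines the actions of $T_{LM}=T_{LK}$. Since $a_{LM}$ and $a_{LK}$ are both negative, (a) follows from (\ref{rot}).

For (b), put $d(x)=x\theta(x)^{-1}\in\gen{M,K}$. This element centralizes $K$, whence $d$ is a homomorphism defined on $\SU_2$. By (a) and (\ref{rot}), the elements $d(\exp th_{ML})$ centralize every member of $\cN$. They also commute with the centralizer of $\gen{M,K}$. So they centralize $M$ as well as $K$, and are central in the image of $d$. This forces $d$ to be trivial.
\end{proof}

\section{{\boldmath$\Gt$} and {\boldmath$\Spin_7$} determined by an amalgam of subgroups}\label{secG2}

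We use Tits' Lemma (\cite{Tits}; see also \cite[Lemma~3.3]{GGH}) in the following form. If a group acts on a connected, simply connected simplicial complex with a simplex as strict fundamental domain, then it is the colimit of the stabilizers of the non-empty faces of that simplex.

\begin{thm}\label{G2}
The universal group of the skew triangle $\{F_{z_1},F_{z_2},F_{z_3}\}$ is $\Gt$.
\end{thm}
\begin{proof}
Let $\Gamma$ be the complex whose vertices are three copies of the unit sphere of $V$, coloured $1,2,3$. Edges are orthogonal pairs of vertices of different colours, and triangles are basic triples. The triangle $(e_1,e_2,e_3)$ is a strict fundamental domain for $\Gt$. Its stabilizer is trivial, the stabilizers of its edges are the $F_{z_i}$, and those of its vertices are the groups $\gen{F_{z_i},F_{z_j}}\cong\SU_3$. Clearly $\Gamma$ is connected. We have to show that it is simply connected.

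The link of a vertex consists of two copies of the unit sphere of $\C^3$, with Hermitian orthogonality as adjacency. It is connected, so every closed edge path can be deformed to avoid colour $3$. Any three vertices of colour $1$ have a common neighbour of colour $2$. Hence a closed path of length at least six in colours $1,2$ can be shortened at the cost of two closed paths of length four.

Consider such a path $u,v,u',v'$. Choose a quaternion subalgebra $\mathbb H$ containing $u$ and $u'$, and a unit vector $v_0\in\mathbb H\cap V$ orthogonal to both. It suffices to contract $u,v,u',v_0$, since the same argument applies with $v'$ in place of $v$. As $\dim\mathbb H^\perp=4$, there is a unit vector $w\in\mathbb H^\perp$ orthogonal to $v$, $uv$ and $u'v$. It is automatically orthogonal to $u$, $u'$, $v_0$, $uv_0$ and $u'v_0$. So the path lies in the link of the vertex $w$ of colour $3$.
\end{proof}

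\begin{cor}\label{triangles}
The amalgam of a skew triangle depends only on its type. Its universal group is $\Spin_6$ if some member has $m_K=2$, and $\Gt$ otherwise.
\end{cor}
\begin{proof}
The group $\SO_3$ is transitive on orthonormal pairs, so the first assertion follows from Lemmas~\ref{corner} and~\ref{iso}\,(a). Theorem~\ref{G2} settles the long case.

If some member has $m_K=2$ or $m_K=3$, then Lemma~\ref{reflect}\,(b) shows that the universal group is a quotient of $\SU_4\cong\Spin_6$ or of $\Gt$, respectively. It also maps non-trivially to that group, because $\cS(\Spin_6)$ and $\cS(\Gt)$ contain skew triangles of these types. Hence the maps are isomorphisms.
\end{proof}

Now let $\Spin_7$ act on $\Oc$ by the spin representation. It is transitive on unit vectors, and the stabilizer of $e_0:=1$ is $\Gt$. It preserves the alternating Cayley form $\Phi$, which satisfies $\Phi(1,u,v,w)=\gen{uv,w}$ for $u,v,w\in V$ (see \cite{Har}). For $0\le i\le3$ let $M_i$ be the pointwise stabilizer of $\{e_0,e_1,e_2,e_3\}\setminus\{e_i\}$. Thus $M_i=F_{z_i}$ for $i\ge1$.

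\begin{prop}\label{B3}
The groups $M_0,\dots,M_3$ form a system in which all triangles are long and skew. Its universal group is $\Spin_7$.
\end{prop}
\begin{proof}
We have $\Phi(e_0,e_1,e_2,e_3)=0$. So an element which moves $e_l$ to $1$ moves the other three vectors to a basic triple. Therefore $\{M_i\colon i\ne l\}$ is a long skew triangle, and by Theorem~\ref{G2} the stabilizer of $e_l$ is its universal group.

The group $\Spin_7$ is transitive on orthonormal triples in $\Oc$. Form the three-coloured complex of such triples. It is simply connected by the argument for Theorem~\ref{G2}, the last step now being that any four vectors have a common orthogonal unit vector. So $\Spin_7$ is the colimit of the stabilizers of the faces of $(e_1,e_2,e_3)$. These are $M_0$, the groups $\gen{M_0,M_i}$, and the universal groups of the three triangles containing $M_0$. The assertion follows.
\end{proof}

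\section{Classification of the exceptional systems}\label{secclass}

Let $K_1,K_2,K_3$ be a long skew triangle in a group $G$. By Corollary~\ref{triangles} we may identify $H=\gen{K_1,K_2,K_3}$ with $\Gt$ in such a way that $K_i=F_{z_i}$. Any three members of $\cF$ whose indices generate $E$ form a conjugate triangle, which may replace the given one.

\begin{la}\label{key}
Let $K$ be a rank one group such that $\{K_1,K_2,K_3,K\}$ is a system. Then there is a unique $z\in E\setminus\{1\}$, the \emph{label} of $K$, with the following properties.
\begin{itemize}
\item[\rm(a)] The group $F_zS_z$ normalizes $K$, and exactly one of $F_z$ and $S_z$ centralizes $K$.
\item[\rm(b)] For $y\ne1,z$ we have $K\sim F_y$ and $\ell_{F_y,K}=\ell_{F_y,F_z}$.
\item[\rm(c)] If $S_z$ centralizes $K$, then $K=F_z$.
\end{itemize}
In particular, $\cF\cup\{K\}$ is a system.
\end{la}
\begin{proof}
Uniqueness is clear from (a) and (b). We may assume that $K\ne K_i$ and, by Lemma~\ref{parts}\,(b), that $K,K_2,K_3$ is a skew triangle.

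For $i=2,3$, the axis of $K_i$ towards $K$ is equal or perpendicular to both axes of $K_i$ in the given triangle. It is therefore one of the three axes described in Section~\ref{secmain}. It belongs to a subgroup $P_i\le E$ of order four with $z_i\in P_i\ne\gen{z_2,z_3}$. Let $P_2\cap P_3=\gen z$. Then $z\notin\gen{z_2,z_3}$ and $\ell_{K_i,K}=\ell_{K_i,F_z}$ for $i=2,3$.

If $K\sim K_1$, then Lemma~\ref{corner} gives, for $i=2,3$,
\[
\ell_{K_1,K}=\ell_{1i}\iff\ell_{K_i,K}=\ell_{i1}\iff z\in\gen{z_1,z_i}.
\]
So if $z=z_1$, then $K$ commutes with $K_1$. If $z\ne z_1$, then $\ell_{K_i,K}\ne\ell_{i1}$ for some $i$. In that case $K\sim K_1$, and the equivalences show that $\ell_{K_1,K}=\ell_{K_1,F_z}$. In either case $K$ is normalized by a circle $C\le K_1\cap F_zS_z$.

It is also normalized by $S=\gen{T_{K_2,F_z},T_{K_3,F_z}}\le K_{23}\cap F_zS_z$. The group $S$ induces all rotations of $\fr f_z$. It meets $F_z$ trivially, because $F_z\cap K_{23}$ stabilizes a basic triple. Hence its Lie algebra is diagonal in $\fr f_z\oplus\fr s_z$, and so is a maximal subalgebra. As $K_1\cap K_{23}=1$, we obtain $\gen{S,C}=F_zS_z$.

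Thus $F_zS_z$ normalizes $K$ and acts non-trivially. The images of the two factors in $\SO(\fr k)$ commute, and each is trivial or surjective. This proves (a). The normalizer of $E$ in $F_zS_z$ permutes the groups $F_y$ with $y\ne z$ transitively, so (b) follows from the case $y=z_2$.

For (c), assume that $S_z$ centralizes $K$. If $K$ is long, apply Lemma~\ref{rigid}\,(b) with $M=F_z$ and $\cN=\{K_2\}$, recalling that $\gen{S_z,K_2}=H$. The lemma is now proved for long $K$.

Suppose that $K$ is short. Fix $y\ne1,z$ and put $L=F_y$, $L'=F_z*L$ and $M=K*L$. For $x\in E\setminus\gen{y,z}$, the triangle $K,L,F_x$ is skew by (b). So by Lemma~\ref{reflect}\,(a),
\begin{equation}\label{twin}
\mbox{$K*F_y$ and $F_x$ form a pair of type $A_2$ for all $x\in E\setminus\gen{y,z}$.}
\end{equation}
Any three of these $F_x$ form a skew triangle, so the long case applies to $M$. Hence $M$ and $L'$ are equal, commute, or form a pair of type $A_2$. Consequently, if $h\in\fr m$ is a unit vector and $\exp(\R h)$ normalizes $L'$, then $\exp(th)$ rotates $\fr l'$ with angular speed at most $2$.

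Take $h=h_{LK}+h_{KL}$, where $h_{LK}=h_{L,F_z}$. Let $w\in F_z$ be as in the definition of $F_z*L$, and let $h'={\rm Ad}(w)h_{LK}$ be the coroot of $L'$. In the group $\gen{F_z,L}$ of type $A_2$, the element $\exp(th_{LK})$ acts on $\fr l'$ as $\rho(h',t)$. By Lemma~\ref{rigid}\,(a), $w$ negates $h_{KL}$. Conjugating (\ref{rot}) by $w$, we see that $\exp(th_{KL})$ acts on $\fr l'$ as $\rho(h',m_Kt)$. The total speed is $1+m_K\ge3$, a contradiction.
\end{proof}

The proof of (\ref{twin}) used only (b), so (\ref{twin}) holds for every short $K$ with label $z$.

\begin{la}\label{extend}
In the situation of Lemma~\ref{key}, assume that $K\ne F_z$ and $m_K\le2$. Then $Y=\gen{H,K}$ is a central quotient of $\Spin_7$. The inclusion $\fr g_2\subseteq\so(V)$ extends to an identification $\fr y=\so(V)$, under which $K=F_z'$ if $m_K=1$, and $K=R_z$ if $m_K=2$.
\end{la}
\begin{proof}
By Lemma~\ref{key}, $F_z$ centralizes $K$ and $S_z$ does not.

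Let $K$ be long. Changing the triangle in $\cF$, we may assume that $z=z_1z_2z_3$. The group $M_0$ of Proposition~\ref{B3} forms a skew triangle with any two of the $F_{z_i}$, so its label is $z$ too. It does not lie in $\Gt$, so $F_z$ centralizes it and $S_z$ does not. Hence there is an $F_zS_z$-equivariant isomorphism $\fr m_0\to\fr k$. By Lemma~\ref{key}\,(b) and (\ref{rot}), this map and the identity maps of the $\fr k_i$ satisfy the condition of Lemma~\ref{iso}\,(a). So $Y$ is a central quotient of $\Spin_7$ by Proposition~\ref{B3}.

If $m_K=2$, then by (\ref{twin}) the long case applies to $K*F_y$. This group commutes with $F_y$, so it is not in $\cF$. Moreover, $Y=\gen{H,K*F_y}$ by Lemma~\ref{reflect}\,(b). Again $Y$ is a central quotient of $\Spin_7$.

The identification $\fr y=\so(V)$ exists because $V$ is the only non-trivial seven-dimensional real representation of $\fr g_2$. Now $\fr k$ is an $\fr s_z$-invariant three-dimensional subalgebra of the centralizer $\fr f_z'\oplus\fr r_z$ of $\fr f_z$. The only such subalgebras are $\fr f_z'$, $\fr r_z$ and $\fr s_z$. They give $m_K=1$, $2$ and $3$, respectively.
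\end{proof}

\noindent{\bf Closing a system.}
Let $\cK$ be a finite system containing the long skew triangle $K_1,K_2,K_3$. Its long members form an exceptional system, so any two adjacent long members $K,L$ lie in a long skew triangle. Lemma~\ref{key}, applied to that triangle, shows that $\cK\cup\{K*L\}$ is a system. Repeating this, countably often if necessary, we obtain a system $\overline\cK$ which generates the same group and whose long members are closed under $*$.

This system contains $\cF$. Its parts are the seven sets $\overline\cK_z$ of members with label $z$. By Lemma~\ref{parts}\,(c), three members form a skew triangle if and only if their labels generate $E$. If $K$ and $L$ are long with labels $y\ne z$, then $K,L,K*L$ is a triangle which is not skew, so $K*L$ has label $yz$. As $K*(K*L)=L$, all seven parts contain the same number $n$ of long members.

\begin{prop}\label{long}
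Let $\cK$ be an exceptional weak Phan system in $G$ all of whose members are long. Then $G$ is a central quotient of $\Gt$, $\Spin_7$ or $\Spin_8$, and $\overline\cK$ is the image of $\cF$, $\cB$ or $\cS(\Spin_8)$, respectively.
\end{prop}
\begin{proof}
If $n=1$, then $\overline\cK=\cF$. If $n=2$, then $\overline\cK$ arises from $\cF$ and one further member by the operation $*$. By Lemma~\ref{extend}, it is the image of $\cB$.

Let $n\ge3$. Take distinct $N_1,\dots,N_r\in\overline\cK_z$ and a member $L\notin\overline\cK_z$. The axes $\ell_{LN_a}$ coincide, and we choose the signs so that $h_{LN_a}=h$ for all $a$. The $N_a$ commute, so the member $N_r*(\cdots*(N_1*L))$ of $\overline\cK$ contains the one-parameter group $\exp(th)\prod_a\exp(th_{N_aL})$, which is generated by a unit vector. This group acts on $\fr l$ as $\rho(h,(2-r)t)$. As in the proof of Lemma~\ref{key}, the speed is at most $2$. Thus $n\le4$.

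The system $\{L,N_1,N_2,N_3\}$ has type $D_4$, so it generates a central quotient $X$ of $\Spin_8$. The twelve root groups of $X$ arise from these four by the operation $*$. They fall into three classes of four commuting groups. Hence $n=4$, and $X$ contains three full parts, among them $\overline\cK_z$ and the part $\overline\cK_y$ of $L$.

Moreover, $\gen{\overline\cK_z}$ contains the maximal torus of $X$, and so contains $T_{LN_1}$. Since $z$ and $L$ were arbitrary, we have shown that the circle of any member towards any other part lies in the group generated by that part. A member with label outside $\gen{y,z}$ has different circles towards $\overline\cK_y$ and $\overline\cK_z$, and is generated by them. Therefore $G=X$.

The only non-trivial eight-dimensional real representation of $\fr g_2$ is $\Oc$. So we may identify the Lie algebra of $G$ with $\so(\Oc)$, compatibly with $H=\Gt$. The four members of $\overline\cK_z$ commute with each other and with $z\in F_z$. Their Lie algebras are thus the four simple ideals of $\so(\Oc_z^+)\oplus\so(\Oc_z^-)$.
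\end{proof}

\begin{prop}\label{short}
Let $\cK$ be an exceptional weak Phan system in $G$ with a short member. Then $G$ is a central quotient of one of the groups $\Gt$, $\Spin_7$, $\Spin_6$, and $\cK$ is the image of a subset of the corresponding system $\cS$.
\end{prop}
\begin{proof}
\emph{Case 1: some member $K$ has $m_K=3$.}
Choose a skew triangle $K,L,M$. By Corollary~\ref{triangles} we may identify $H=\gen{K,L,M}$ with $\Gt$ so that $K=S_{z_1}$, $L=F_{z_2}$ and $M=F_{z_3}$. In particular, $\gen{K,L}=\gen{K,M}=H$, and the analogous statement holds for every skew triangle containing $K$.

Any other neighbour $N$ of $K$ forms a skew triangle with $K$ and one of $L,M$. Hence $\gen{K,N}=H$, and $N$ is a long root group of $H$. The involution $z_N$ commutes with $z_K,z_L,z_M$, which generate $E$. So $z_N\in E$. A long root group is the long factor of the centralizer of its centre, whence $N\in\cF$.

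Now let $N\ne K$ commute with $K$. Then $N$ is adjacent to $L$, $M$ and $K*L=F_{z_1z_2}$, so Lemma~\ref{key} applies. Since $\ell_{LN}=\ell_{LK}$ and $\ell_{MN}=\ell_{MK}$, the label of $N$ is $z_1$. By Lemma~\ref{key}\,(c), $N=F_{z_1}$. Thus $\cK\subseteq\cS(\Gt)$.

\medskip
In the remaining cases all short members have $m_K=2$. Fix such a member $K$.

\medskip
\emph{Case 2: $\cK$ contains a long skew triangle.}
Pass to $\overline\cK$ and let $z$ be the label of $K$. By Lemma~\ref{extend}, $Y=\gen{H,K}$ is a central quotient of $\Spin_7$ with $K=R_z$.

Let $N\in\overline\cK_z\setminus\{F_z,K\}$; we claim that $N=F_z'$. The group $N$ is centralized by $F_z$ and $R_z$. It is normalized, but not centralized, by $S_z$. As $\fr s_z$ is diagonal in $\fr f_z'\oplus\fr r_z$, the group $F_z'$ also normalizes $N$ without centralizing it.

The two members of $\cB$ belonging to $y\ne z$ are $F_y$ and $K*F_y$. Both are adjacent to $N$, by Lemma~\ref{reflect}\,(a). Choose $x,y$ with $\gen{x,y,z}=E$, and apply Lemma~\ref{key} to $N$ and the long skew triangle $F_x,F_y,F_z'*F_y$. The seven long root groups arising from this triangle include $F_z'$. Since $F_z'$ normalizes $N$, it is the one indexed by the label of $N$. Parts (a) and (c) of that lemma give $N=F_z'$.

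Hence $K$ is the only short member and $n\le2$. Every long member lies in $\cF$ or has the form $F_z'*F_y$. Thus $\cK\subseteq\cS(\Spin_7)$ and $G=Y$.

\medskip
\emph{Case 3: $\cK$ contains no long skew triangle.}
Choose a skew triangle $K,L,M$. By Corollary~\ref{triangles}, $Y=\gen{K,L,M}$ is a central quotient of $\Spin_6$, and we may assume that $\fr k=\so(u_1,u_2,u_3)$, $L=L_{12}$ and $M=L_{13}$. Then $L':=K*L=L_{12}'$. Let $T$ be the maximal torus with Lie algebra $\sum\R\,u_i\wedge v_i$. It is generated by its intersections with $L$, $L'$ and $M$.

\emph{Claim.} Let $N\le G$ be a rank one group such that $\{K,L,M,N\}$ is a system with four members in which $N$ is long and $L,M,N$ is not a skew triangle. Then $N$ is one of the six root groups of $Y$ with respect to $T$.

By Lemma~\ref{parts}\,(b) and symmetry, we may assume that $K,L,N$ is skew. As $L,M,N$ is not, the circles $T\cap L$ and $T\cap M$ normalize $N$. The axis $\ell_{KN}$ is perpendicular to $\ell_{KL}$, and equal or perpendicular to $\ell_{KM}$. So it is $\R\,u_i\wedge u_3$ with $i\in\{1,2\}$. An element of $T_{KN}$ which acts on $\fr k$ as a half-turn normalizes $N$ and $T$, and it carries $L$ to $L'$. Hence $N\sim L'$ and $T_{L'N}=T\cap L'$.

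It follows that $N$ is normalized by $\gen{T,T_{KN}}=TL_{i3}L_{i3}'$. The action is non-abelian, because $\ell_{NL}\ne\ell_{NK}$. So exactly one of $L_{i3},L_{i3}'$ fails to centralize $N$; call it $Q$. The other one centralizes $\gen{Q,N}$, and it generates $Y$ together with $L$ and $L'$. Lemma~\ref{rigid}\,(b), with $\cN=\{L,L'\}$, gives $N=Q$. This proves the claim.

The claim covers all long members of $\cK$ other than $L$ and $M$. Let $K'\ne K$ be short. Then $K'$ commutes with $K$, and $K',L,M$ is skew. The group $K'*L$ commutes with $L$. By Lemma~\ref{reflect}\,(a) it is adjacent to $K$ and $M$, and it is long. By the claim it lies in $Y$, so $K'\le Y$ by Lemma~\ref{reflect}\,(b). As $K'$ commutes with $K$, we get $\fr k'=\so(v_1,v_2,v_3)$. Thus $\cK\subseteq\cS(\Spin_6)$ and $G=Y$.
\end{proof}

\begin{Proof}{of Theorem~\ref{main}}
Part (a) follows from Lemma~\ref{iso}\,(a) and Theorem~\ref{toral}.

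For (b), apply Proposition~\ref{long} or~\ref{short} to the system in $U$ provided by Lemma~\ref{iso}\,(b). We obtain a surjection $q\colon\wt U\to U$ with central kernel, where $\wt U$ is one of the four groups, and the system is the image of a subset of $\cS(\wt U)$. This subset generates the perfect group $\wt U$ and has the same amalgam as $\cK$. Hence there is a surjection $U\to\wt U$ whose composition with $q$ is the identity of $U$. So $q$ is an isomorphism. The kernel of $U\to G$ is a proper normal subgroup and is therefore central. The shape of $\Delta$ can be read off from the four systems.

It remains to prove (c). In the toral case, $U$ is a $k_\omega$-group and a colimit of topological groups by Theorem~\ref{toral}. In the exceptional case we use \cite[Corollary~2.3]{GGH}: a locally compact group topology on the abstract colimit of countably many $\sigma$-compact locally compact groups is the colimit topology, provided that it makes the limit maps continuous. Being a $k_\omega$-group, $U$ is then also the colimit in the two full subcategories.

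If $\cK$ is topological, it follows that $U\to G$ is continuous, with closed kernel $N$. The Hausdorff quotient $U/N$ is a $k_\omega$-group \cite[Proposition~4.2\,(d)]{GGH}, and $U/N\to G$ is a continuous bijection. In the exceptional and spherical cases $U$ is compact, so this bijection is a homeomorphism.
\end{Proof}

\end{document}
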